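\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand\sO{{\mathcal O}}
\newcommand\sI{{\mathcal I}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bA{\mathbb{A}}
\def\fp{\mathfrak{p}}

\title[Curves are homeomorphic to complete intersections]{Irreducible projective curves map homeomorphically onto complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every irreducible complex projective curve has an injective morphism to $\bP^3$ whose image is the set-theoretic intersection of two surfaces. The surfaces meet with multiplicity two. For a smooth curve, the morphism is an embedding outside one prescribed point. We also prove a version for curves with an arbitrary polarization and a version for normal surface singularities.
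\end{abstract}

\maketitle

\section{Introduction}\label{intro}
One of the main uses of local cohomology is to show that a variety is not a set-theoretic complete intersection. Over the complex numbers, many of the obstructions that it provides are topological. For example, the Lyubeznik numbers \cite{L} are given by a formula in terms of perverse sheaves. Reichelt, Saito and Walther \cite{RSW} used this formula to show that the Lyubeznik numbers of a cone can depend on the projective embedding, and Wang \cite{Wa} found irreducible examples. The same formula shows that these numbers are unchanged by a finite bijective morphism of cones. This raises the converse problem. If a variety passes the topological tests, does it map bijectively onto a set-theoretic complete intersection?

The first case is that of projective curves. A set-theoretic complete intersection curve is connected \cite{H1}, and connectedness is all that the Lyubeznik numbers of the cone require \cite{W}. Whether every connected complex curve in $\bP^3$ is the intersection of two surfaces is an old problem, whose history is told in \cite{HP2}. The affine analogue holds for smooth curves by the work of Ferrand and Szpiro \cite{Sz}, but the equations obtained there may have extra zeros at infinity. In positive characteristic, Ferrand \cite{F} treated the smooth space curves that have a cuspidal plane projection, and Piene \cite{P} showed that such a projection need not exist. In characteristic zero, positive results are known for special families of curves \cite{RV, R, HP1}, and negative results under restrictions on the two surfaces \cite{J, E, HP1}. See \cite{Q} for recent work on rational quartics. To our knowledge, it was not known whether a general complex curve of large genus maps bijectively onto any set-theoretic complete intersection.

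In this paper, we solve the converse problem for all irreducible curves. We work over $\bC$.

\begin{defn}
Let $C$ be a reduced projective curve. A \textbf{homeomorphic model} of $C$ in a variety $Y$ is the image of an injective morphism $\varphi: C\to Y$.
\end{defn}

Such a morphism is birational and a homeomorphism onto its image. In particular, a smooth curve is the normalization of each of its homeomorphic models, so the model remembers the complex structure of the curve. Our main theorem is as follows.

\begin{theorem}\label{thm_main}
Every irreducible projective curve has a homeomorphic model in $\bP^3$ that is a set-theoretic complete intersection.

More precisely, let $C$ be a reduced projective curve, and let $P$ be a point lying on all of its irreducible components. Then there are an injective morphism $\varphi: C\to\bP^3$ and two surfaces $S_1, S_2\subset \bP^3$ such that $S_1\cap S_2=\varphi(C)$ as sets and $S_1\cdot S_2=2\,\varphi(C)$ as cycles. Moreover, $\varphi$ is an embedding at every smooth point of $C$ other than $P$.
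\end{theorem}

The exceptional point cannot be avoided: a general curve of genus at least $22$ has no embedding in $\bP^3$ that is cut out by two surfaces with multiplicity two (Proposition \ref{prop_mult}). We do not settle the classical problem for smooth space curves. What the theorem shows is that no invariant of an abstract irreducible curve can give an obstruction, as long as it is unchanged by bijective morphisms.

When $C$ is smooth, the hyperplane class in Theorem \ref{thm_main} is a multiple of $P$. Any other polarization can be reached in a weighted projective space.

\begin{theorem}\label{thm_pol}
Let $C$ be a smooth irreducible projective curve with an ample divisor $H$. There is an injective morphism $\varphi$ from $C$ to a weighted projective space of dimension four such that $\varphi(C)$ is the zero set of three weighted homogeneous polynomials, and $\varphi^*\sO(k)\cong\sO_C(lH)$ for some $k, l>0$.
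\end{theorem}

The method also applies to surface singularities that are not cones.

\begin{theorem}\label{thm_local}
Let $X$ be a germ of a normal complex analytic surface, and let $D\subset X$ be a curve that is the zero set of one holomorphic function. There is a finite map $\varphi: X\to(\bC^4, 0)$, which is an embedding outside $D$, whose image is the zero set of two holomorphic functions. If the reduced curve $D$ is smooth, then $\varphi$ can be chosen to be injective.
\end{theorem}

All three theorems come from one construction (Proposition \ref{prop_constr}). We view the curve as a finite cover of a line and take a plane model. We then move all the unwanted double points onto one coordinate axis. After that, a single symmetric determinant separates all of them at once. The two resulting equations are monic in the fiber variables, and this is what removes the extra zeros at infinity. The determinantal identities are classical (Lemma \ref{lem_sym}), and the last change of coordinates is the one in Nagata's proof of Noether normalization. The new point is that every curve can be put in a form to which these identities apply with monic equations.

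\section{The identities of Ferrand and Valla}
Suppose that a $2\times 3$ matrix contains a symmetric $2\times 2$ block. Then the zero set of its three maximal minors can be defined by two equations. This device goes back to Ferrand and Valla; see \cite{Sz, V}. Its relation with self-linkage and with birational projections onto hypersurfaces is studied by Kleiman and Ulrich \cite{KU}. We need it for the matrix
\[
\begin{pmatrix}\alpha & -W & -v\\ -W & -\gamma & U\end{pmatrix}.
\]
Regarding the entries as indeterminates, we set
\begin{equation}\label{eq_FG}
F=W^2+\alpha\gamma,\qquad G=\alpha U^2-2vUW-\gamma v^2,\qquad f=\alpha U^2+\gamma v^2,
\end{equation}
and
\[
E_1=\alpha U-vW,\qquad E_2=UW+\gamma v.
\]

\begin{lemma}\label{lem_sym}
Over a field of characteristic zero, the following hold.
\begin{enumerate}[(a)]
\item The equations $F=G=0$ imply $E_1=E_2=f=0$.
\item Where $v\neq 0$, the equations $F=G=0$ are equivalent to $f=0$ and $W=\alpha U/v$.
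\item Where $vU\neq 0$, the ideals $(F, G)$ and $(f^2, G)$ are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from the identities
\[
E_1^2=v^2F+\alpha G,\quad E_2^2=U^2F-\gamma G,\quad f=UE_1+vE_2,\quad G=UE_1-vE_2.
\]
Part (c) follows from $f^2=G^2+4vUWG+4v^2U^2F$.
\end{proof}

\section{The homeomorphic models}
We consider a ring extension $A\subset B$ of one of the following two types.
\begin{enumerate}[(I)]
\item $A=\bC[t][1/c]$ for a nonzero polynomial $c$, and $B$ is the coordinate ring of a reduced affine curve, without isolated points, that is finite over $\Spec A$.
\item $A=\bC\{z, t\}[1/z]$ and $B=\sO_X[1/z]$, where $\sO_X$ is the local ring of a normal surface germ and $z, t$ is a system of parameters.
\end{enumerate}
In both cases $A$ is a principal ideal domain and $B$ is a free $A$-module. We denote its rank by $d$ and assume that $d\geq 2$. By a fiber we always mean a geometric fiber of $\Spec B\to\Spec A$.

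\begin{defn}
An element $x\in B$ is \textbf{admissible} if the following hold.
\begin{enumerate}[(i)]
\item The characteristic polynomial $\chi\in A[T]$ of $x$ has nonzero discriminant.
\item On each closed fiber, either $x$ separates the points, or the fiber consists of $d$ reduced points and $x$ takes exactly $d-1$ values.
\item The map $x:\Spec B\to\bA^1_A$ is unramified at every regular point of $\Spec B$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem_adm}
If $x_1, \ldots, x_N$ generate $B$ as an $A$-module, then $x_\lambda=\sum\lambda_ix_i$ is admissible for all $\lambda\in\bC^N$ outside a set of measure zero.
\end{lemma}
\begin{proof}
Fix a prime ideal of $A$, and let $K$ be an algebraic closure of its residue field. The map $K^N\to B\otimes_AK$ given by $\lambda\mapsto x_\lambda$ is surjective. The local factors of $B\otimes_AK$ that lie over regular points of $\Spec B$ have the form $K[\epsilon]/(\epsilon^j)$. Hence, outside a proper algebraic subset of $K^N$, the element $x_\lambda$ separates the points of this fiber and generates each such factor. That subset meets $\bC^N$ in a set of measure zero. We apply this to the generic fiber and to the finitely many nonreduced fibers. This gives (i) and (iii), and it gives (ii) for the nonreduced fibers.

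It remains to exclude reduced fibers on which $x_\lambda$ takes at most $d-2$ values. In case (I), let $\Omega$ be the set of complex points of $\Spec A$ outside the branch locus. In case (II), let $\Omega$ be a small ball in $\bC^2$ minus the branch curve and the line $z=0$. Put $r=\dim\Omega$. Let $Z\subset\Omega\times\bC^N$ be the analytic set of pairs $(s, \lambda)$ such that $x_\lambda$ takes at most $d-2$ values over $s$. For fixed $s$, these $\lambda$ form a finite union of linear subspaces of codimension two. So $\dim Z\leq N+r-2$. We apply Sard's theorem to the strata of $Z$. For almost all $\lambda$, the slice $Z_\lambda\subset \Omega$ is empty if $r=1$, and it is countable if $r=2$.

This finishes case (I). For case (II), note that having at most $d-2$ distinct roots is a Zariski closed condition on the coefficients of $\chi$. If it held modulo an unramified maximal ideal of $A$, then $Z_\lambda$ would contain a punctured curve germ, which is uncountable.
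\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop_constr}
Let $x\in B$ be admissible. There exist $b, v\in A$ with $v\neq 0$, a monic polynomial $\alpha\in A[U]$ of degree $d-2$, and $\gamma\in A[U]$ of degree at most one, such that
\[
\chi(U+b)=\alpha U^2+\gamma v^2
\]
and such that the elements $u=x-b$ and $w=\alpha(u)u/v$ have the following properties:
\begin{enumerate}
\item\label{i1} $w\in B$, and the finite map $\psi=(u, w):\Spec B\to\bA^2_A$ is injective on geometric points and is an embedding at every regular point;
\item\label{i2} the image of $\psi$ is the zero set of the polynomials $F, G\in A[U, W]$ in \eqref{eq_FG};
\item\label{i3} the scheme $F=G=0$ has multiplicity two along each irreducible component.
\end{enumerate}
\end{prop}

We begin by defining $b$ and $v$. Let $\Sigma$ be the set of maximal ideals of $A$ over which $x$ does not separate the points of the fiber. These ideals contain the discriminant of $\chi$, so $\Sigma$ is finite.

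Fix $\fp\in\Sigma$. Modulo $\fp$, we have $\chi\equiv(T-\bar r)^2q(T)$, where $q$ is separable and $q(\bar r)\neq0$. Being the only double root, $\bar r$ lies in $A/\fp$. It is a simple root of $\chi'$ modulo $\fp$, because $\chi''(\bar r)=2q(\bar r)$. By Hensel's lemma, it lifts to a root $\beta_\fp$ of $\chi'$ in the completion $\hat A_\fp$.

Since the fiber over $\fp$ is reduced, there is a finite unramified extension of discrete valuation rings $\hat A_\fp\subset R$ with $B\otimes_AR\cong R^d$. Write $x=(r_1, \ldots, r_d)$, where $r_1$ and $r_2$ reduce to $\bar r$. Put $\rho_i=r_i-\beta_\fp$.

\begin{lemma}\label{lem_rho}
The elements $\rho_1$ and $\rho_2$ have the same finite order $k_\fp\geq1$, and $\rho_2/\rho_1\equiv-1$ modulo $\fp$.
\end{lemma}
\begin{proof}
Both elements lie in $\fp R$. They are nonzero, since $\chi$ and $\chi'$ have no common root. Write $\chi=(T-r_1)(T-r_2)\tilde q(T)$. The equation $\chi'(\beta_\fp)=0$ reads
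\[
(\rho_1+\rho_2)\,\tilde q(\beta_\fp)=\rho_1\rho_2\,\tilde q\,'(\beta_\fp).
\]
As $\tilde q(\beta_\fp)$ is a unit, $\rho_1+\rho_2$ has larger order than both $\rho_1$ and $\rho_2$. The lemma follows.
\end{proof}

Let $v$ be a generator of the ideal $\prod_{\fp\in\Sigma}\fp^{k_\fp}$. Since $r_1-r_2$ has order $k_\fp$, the element $v^2$ divides the discriminant of $\chi$. By the Chinese remainder theorem, there is $b\in A$ with
\[
b\equiv\beta_\fp \pmod{\fp^{2k_\fp}}\qquad\text{for all }\fp\in\Sigma.
\]
After adding a constant multiple of $v^2$ to $b$, we may assume that $\chi(b)\neq0$. We have $\chi'(\beta_\fp)=0$, and $\chi(\beta_\fp)$ has order $2k_\fp$. Therefore $v^2$ divides both $\chi(b)$ and $\chi'(b)$. So we can define
\[
\gamma=\frac{\chi(b)+\chi'(b)U}{v^2},\qquad \alpha=\frac{\chi(U+b)-\gamma v^2}{U^2}.
\]
With these choices, the polynomial $f$ in \eqref{eq_FG} is the characteristic polynomial of $u$.

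\begin{proof}[Proof of Property (\ref{i1})]
Outside $\Sigma$, the element $v$ is a unit and $u$ separates the points of each fiber. Let $\fp\in\Sigma$, and write $u_i$ and $w_i$ for the components of $u$ and $w$ with respect to $B\otimes_AR\cong R^d$.

For $i\geq3$, the $u_i$ are units with distinct residues. Since $f(u_i)=0$, we get $w_i=-\gamma(u_i)v/u_i\in R$.

For $i=1, 2$, we have $u_i\equiv\rho_i$ modulo $\fp^{2k_\fp}$. By Lemma \ref{lem_rho}, the quotients $u_1/v$ and $u_2/v$ are units with opposite residues. Moreover $\alpha(U)\equiv q(U+\bar r)$ modulo $\fp$, so $\alpha(u_1)$ and $\alpha(u_2)$ both reduce to $q(\bar r)\neq0$. Hence $w_1$ and $w_2$ are units with opposite residues.

It follows that $w\in B$, and that $w$ separates the only two points of this fiber that $u$ does not. Thus $\psi$ is injective on geometric points. It is unramified at the regular points by condition (iii). A finite, universally injective and unramified morphism is a closed embedding, which gives the last assertion.
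\end{proof}

\begin{proof}[Proof of Property (\ref{i2})]
By Lemma \ref{lem_sym}(b), the elements $F(u, w)$ and $G(u, w)$ vanish at the generic points of $\Spec B$. Since $B$ is reduced, they are zero.

Conversely, fix a geometric point of $\Spec A$, and let $(U_0, W_0)$ be a common zero of $F$ and $G$ over it. By Lemma \ref{lem_sym}(a) we have $f(U_0)=0$. So $U_0=u(p)$ for some point $p$ of the fiber. If $v\neq0$, then $E_1=0$ determines $W_0$ from $U_0$. If $U_0\neq0$, then $E_2=0$ does so. The point $\psi(p)$ satisfies the same equations, so in both cases $(U_0, W_0)=\psi(p)$.

In the remaining case $v=U_0=0$, and we are over some $\fp\in\Sigma$. The equation $F(0, W)=0$ is monic of degree two in $W$. The residues of $w_1$ and $w_2$ are two distinct roots of it, so $W_0$ is one of them.
\end{proof}

\begin{proof}[Proof of Property (\ref{i3})]
Since $\chi(b)\neq0$, the function $vu$ is nonzero at each generic point of $\Spec B$. By Lemma \ref{lem_sym}(c), our scheme is defined there by $f^2$ and $G$. The equation $G=0$ eliminates $W$, and $f$ is separable over the fraction field of $A$.
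\end{proof}

We next record the sense in which $F$ and $G$ are monic. As a polynomial in $U$ and $W$, the difference $F-W^2$ involves only the monomials $U^j$ with $j\leq d-1$. The difference $G-U^d$ involves only these monomials and $UW$. Given an integer $e\geq0$, choose $n\geq3e+3$ and put $m=n(d-1)-e-1$. Then $m\geq2$, and
\begin{equation}\label{eq_wt}
n(d-1)+e<2m,\qquad n(d-1)+e<nd,\qquad n+m+e<nd.
\end{equation}
Give $U$ weight $n$ and $W$ weight $m$. If all the coefficients have weight at most $e$, then $W^2$ and $U^d$ are the only terms of top weight in $F$ and $G$ respectively.

\begin{proof}[Proof of Theorem \ref{thm_main}]
The curve $C\setminus\{P\}$ is affine. Let $B$ be its coordinate ring, and choose $t\in B$ such that $B$ is finite over $A=\bC[t]$. Replacing $t$ by $t^2$, we may assume that $d\geq 2$. Apply Lemma \ref{lem_adm} and Proposition \ref{prop_constr}. Let $e$ bound the degrees in $t$ of the coefficients of $F$ and $G$, and take $n$ and $m$ as in \eqref{eq_wt}, with $n$ large.

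On $\bA^3$, we replace the coordinates $(t, U, W)$ by the coordinates $(t, y_1, y_2)$ defined by
\[
U=y_1-t^n,\qquad W=y_2-y_1^m.
\]
In the new coordinates, $U$ and $W$ have ordinary degrees $n$ and $m$. By \eqref{eq_wt}, the top degree parts of $F$ and $G$ are $y_1^{2m}$ and $\pm t^{nd}$. Let $S_1, S_2\subset\bP^3$ be the surfaces defined by the homogenizations of $F$ and $G$ in these coordinates. They have exactly one common point $O$ on the plane at infinity, given by $t=y_1=0$.

On $C\setminus\{P\}$, define
\[
\varphi=(1:t:y_1:y_2),\qquad\text{where }\ y_1=u+t^n,\quad y_2=w+y_1^m.
\]
On each branch of $C$ at $P$, the function $t$ has a pole of some order $h\geq1$. For large $n$, the functions $y_1$ and $y_2$ have poles of orders $nh$ and $mnh$ on that branch. So $1/y_2$, $t/y_2$ and $y_1/y_2$ vanish to order at least $(m-1)n$ on every branch. For large $n$, they therefore lie in the maximal ideal of $\sO_{C, P}$. Hence $\varphi$ extends to a morphism $C\to\bP^3$ with $\varphi(P)=O$.

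By property (\ref{i1}), this morphism is injective, and it is an embedding at the smooth points other than $P$. By property (\ref{i2}), we have
\[
S_1\cap S_2=\varphi(C\setminus\{P\})\cup\{O\}=\varphi(C).
\]
The equality of cycles is property (\ref{i3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pol}]
Let $g$ be the genus of $C$. Fix a point $P$, an integer $d\geq2g+3$ divisible by $\deg H$, and a function $t$ with polar divisor $dP$. For an integer $n$ to be chosen later, put $N=(n+1)d/\deg H$. The divisor $NH-ndP$ has degree $d$, so it is very ample. Let $Q=Q_1+\cdots+Q_d$ be a general member of its linear system. Then $Q$ is reduced, and the values $t_i=t(Q_i)$ are finite and are not branch values of $t$. They are also distinct. Indeed, the pairs of distinct points in a common fiber of $t$ form a one-dimensional family, and each pair imposes two conditions on $Q$.

Put $c=\prod(t-t_i)$ and $A=\bC[t][1/c]$, and let $B$ be the coordinate ring of the preimage of $\Spec A$ in $C$. By Riemann-Roch, $H^0(C, \sO_C(Q+2gP))$ surjects onto the restriction of $\sO_C(Q+2gP)$ to every fiber of $t$. By Lemma \ref{lem_adm}, it contains an admissible element $x$. We may also require that, for each $i$, the function $x$ has a pole at $Q_i$ and takes distinct values at the other $d-1$ points over $t_i$. The coefficients of $c\chi$ are polynomials in $t$ of degree at most $d+2g$.

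In the construction of Proposition \ref{prop_constr}, we can take $v\in\bC[t]$ prime to $c$, and $b\in\bC[t]$ with $\deg b\leq2\deg v$. Then $c\alpha$ and $c\gamma$ lie in $\bC[t][U]$. Since $v^2$ divides the discriminant of $c\chi$, the degree of $v$ is bounded in terms of $g$ and $d$. Define
\[
\tilde F=W^2+(c\alpha)(c\gamma),\qquad \tilde G=c\alpha U^2-2vUW-c\gamma v^2,\qquad \tilde w=cw.
\]
There is a number $e$, depending only on $g$ and $d$, that bounds the degrees in $t$ of the coefficients of $\tilde F$ and $\tilde G$, as well as the pole orders of $u$, $tu$ and $\tilde w$ at $P$. Since $e$ does not depend on $n$, we can choose $n$ and $m$ as in \eqref{eq_wt}.

We claim that $(t, u, \tilde w)$ maps $C\setminus\{P, Q_1, \ldots, Q_d\}$ bijectively onto the set $\tilde F=\tilde G=0$ in $\bA^3$. Where $c\neq0$, this is Proposition \ref{prop_constr} after rescaling $W$. Over $t=t_i$, we have $v\neq0$, and the roots of $cf$ are the $d-1$ distinct finite values of $u$ on the fiber. So the claim follows there from Lemma \ref{lem_sym}(b), applied to $c\alpha$ and $c\gamma$.

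Consider $\bP(1, 1, n, n, m)$ with coordinates $(z:t:U:U':W)$. The rational map $\varphi=(1:t:u:tu:\tilde w)$ extends to a morphism on $C$. In $\tilde G$, replace the term $cU^d$ by $\prod(U'-t_iU)$. This changes nothing where $U'=tU$. Now homogenize $\tilde F$ and $\tilde G$ with respect to $z$, and take $zU'-tU$ as the third polynomial. On $z\neq0$, their common zero set is the bijective image of $C\setminus\{P, Q_1, \ldots, Q_d\}$. On $z=0$, by \eqref{eq_wt}, the three equations become
\[
W^2=0,\qquad \prod_{i=1}^d(U'-t_iU)=0,\qquad tU=0.
\]
They have exactly $d+1$ solutions, namely $(0:1:0:0:0)$ and the points $(0:0:1:t_i:0)$. The zero set of three equations in a weighted projective space of dimension four has no isolated points. So these $d+1$ solutions all lie on $\varphi(C)$, and they are the images of the $d+1$ points $P, Q_1, \ldots, Q_d$. Thus $\varphi$ is a bijection onto the zero set.

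Finally, let $k=nm$. The line bundle $\sO(k)$ is generated by powers of the coordinates. Hence the order of $\varphi^*(z^k)$ at a point is $k$ times the largest ratio of pole order to weight among the functions $1, t, u, tu, \tilde w$. At $P$ this ratio is $d$. At $Q_i$ it is $1/n$, because the equation $\tilde F=0$ shows that $\tilde w$ has pole order at most $(d-1)/2<m/n$. Therefore the divisor of $\varphi^*(z^k)$ is $m(ndP+Q)\sim mNH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
Let $z\in\sO_X$ have zero set $D$, and complete it to a system of parameters $z, t$. If $D$ is smooth, we choose $t$ so that it restricts to a coordinate on $D$. Replacing $z$ by $z^2$, we are in case (II) with $d\geq2$. Apply Lemma \ref{lem_adm} and Proposition \ref{prop_constr}. Since $B$ is regular, property (\ref{i1}) gives $B=A[u, w]$.

Let $e$ bound the pole orders along $z=0$ of the coefficients of $F$ and $G$. Take $n$ and $m$ as in \eqref{eq_wt}, so large that $z^nu$ and $z^mw$ lie in $z\sO_X$. Define
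\[
\varphi=(z, t, z^nu, z^mw),\quad F_1=z^{2m}F(z^{-n}U, z^{-m}W),\quad G_1=z^{nd}G(z^{-n}U, z^{-m}W).
\]
By \eqref{eq_wt}, the polynomials $F_1$ and $G_1$ have coefficients in $\bC\{z, t\}$, and they reduce to $W^2$ and $U^d$ modulo $z$. The ring $\Lambda=\bC\{z, t\}[U, W]/(F_1, G_1)$ is generated over $\bC\{z, t\}$ by the monomials $U^iW^j$ with $i<d$ and $j<2$, and it is local. So it is the local ring of the analytic germ $F_1=G_1=0$.

The map $\Spec\sO_X\to\Spec\Lambda$ is surjective. Over $z\neq0$, this is property (\ref{i2}). Over $z=0$, the target is the $t$-axis, which is the image of $D$. Hence the kernel of $\Lambda\to\sO_X$ is nilpotent, and $\varphi(X)$ is the zero set of $F_1$ and $G_1$. The map $\Lambda\to\sO_X$ becomes surjective after inverting $z$, so $\varphi$ is an embedding outside $D$. If $D$ is smooth, then $t$ is injective on $D$, and hence $\varphi$ is injective.
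\end{proof}

\begin{cor}\label{cor_local}
Each of the following germs has a finite bijective map onto the zero set of two holomorphic functions in $(\bC^4, 0)$:
\begin{enumerate}[(a)]
\item the vertex of the cone $\Spec\bigoplus_{j\geq0}H^0(C, \sO_C(jkP))$, where $C$ is a smooth projective curve of genus $g$, $P\in C$ and $k\geq\max(2g, 1)$;
\item a rational surface singularity whose fundamental cycle has a component of multiplicity one, for example any cyclic quotient singularity.
\end{enumerate}
\end{cor}
\begin{proof}
In case (a), the canonical section of $\sO_C(kP)$ vanishes exactly on the ruling over $P$. This ruling is smooth, because $\sO_C(kP)$ is globally generated. In case (b), the maximal ideal pulls back to the ideal of the fundamental cycle \cite{A}. So a disc transversal to a component of multiplicity one at a general point maps onto a smooth curve $D$. The divisor class group of a rational singularity is finite \cite{B}, so $D$ is the zero set of one function. In both cases Theorem \ref{thm_local} applies.
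\end{proof}

Finally, we show that the singular point in Theorem \ref{thm_main} is needed. The proof is a standard estimate on the normal bundle; compare \cite{E, HP1}.

\begin{prop}\label{prop_mult}
Let $C$ be a general smooth curve of genus $g$, embedded in $\bP^3$ in any way. If two surfaces meet exactly along $C$ with multiplicity $\mu$, then $\mu>g/15$. If $g\geq22$, then $\mu>2$.
\end{prop}
\begin{proof}
We may assume that $g\geq4$. By the Brill-Noether theorem \cite{GH}, the curve does not lie in a plane, and its degree $\delta$ satisfies $\delta\geq3g/4+3$. Let $Z$ be the intersection scheme, and let $a_1, a_2$ be the degrees of the surfaces, so that $a_1a_2=\mu\delta$. Let $\sI$ be the ideal sheaf of $C$, and let $N_C$ be its normal bundle.

Let $j$ be maximal with $\sI^j\sO_Z\neq0$. Since $Z$ has no embedded points, $j\leq\mu-1$. The sheaf $\sI^j\sO_Z$ lies in the annihilator of $\sI$ in $\sO_Z$, which is $\omega_C(4-a_1-a_2)$ by duality. So there is a nonzero map
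\[
\Sym^jN_C^\vee\to\omega_C(4-a_1-a_2).
\]
A general section of the globally generated bundle $N_C(-1)$ vanishes nowhere. Hence $N_C$ has the subbundle $\sO_C(1)$, with a quotient of degree $3\delta+2g-2$. Thus $\Sym^jN_C^\vee$ has a filtration by line bundles of degree at least $-j(3\delta+2g-2)$. Comparing degrees, we obtain
\[
2\sqrt{\mu\delta}\leq a_1+a_2\leq\mu\Big(3+\frac{2g-2}{\delta}\Big)+1<\frac{17\mu}{3}+1\leq\frac{20\mu}{3}.
\]
Therefore $\mu>9\delta/100>g/15$. If $\mu\leq2$, the inequality $2\sqrt{\mu\delta}<17\mu/3+1$ gives $\delta\leq19$, and so $g\leq21$.
\end{proof}

For a smooth curve, our construction concentrates all the singularities of the model in one unibranch point. By Proposition \ref{prop_mult}, removing this point in $\bP^3$ would require a multiplicity that grows with the genus. We leave the following open.

\begin{question}
Is every smooth irreducible complex projective curve isomorphic to a set-theoretic complete intersection in some projective space?
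\end{question}

\end{document}
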